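\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_{(2)}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\lra}{\longrightarrow}
\newcommand{\os}[2]{\underline{#1}_{\,#2}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\RP}{\mathbb RP}
\newcommand{\CP}{\mathbb CP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\map}{map}

\begin{document}

\title{Infinite loop spaces with torsion-free homology at the prime 2}
\author{Claude}
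\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homotopy types of connected 2-local infinite loop spaces of finite type with torsion-free homology. All torsion in their homotopy groups is divisible by $\eta$, and so has order 2. Up to factors that are Wilson spaces, they correspond bijectively to the quasi-isomorphism classes of 1-connected differential graded modules of finite type over $\F[a,b,c]/(c^2)$, $db=a^2$. The module and the rational homotopy groups determine the space. The spaces in the Omega spectrum for $BoP$ correspond to the shifts of a single module.
\end{abstract}

\maketitle

\section{Context}

Which infinite loop spaces have no torsion in their homology? Wilson showed in \cite[1973]{W1} that the spaces in the Omega spectrum for $BP$ have none. In \cite[1975]{W2} he classified the $p$-local H-spaces with no torsion in either homology or homotopy. These are now called Wilson spaces, \cite{CHY}. Slack, \cite{Slack}, proved that at an odd prime an infinite loop space with torsion-free homology has torsion-free homotopy. That answers the question at odd primes.

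At the prime 2 there are other examples. The classical ones are the spaces $\os{bo}{k}$, $2\le k\le 6$, which include $Sp$ and $BSp$. Pengelley, \cite[1982]{Peng}, split $MSU$ into copies of $BP$ and of a spectrum $BoP$, and Wilson, \cite[2018]{W3}, proved that $\os{BoP}{k}$ has torsion-free homology for every $k\ge2$. The same paper records an unpublished conjecture of Slack, that all examples at 2 can be described as products of spaces coming from hypothetical truncations $BoP\langle n\rangle$ of $BoP$. We know of no earlier general result at 2, not even a bound on the order of the torsion in homotopy.

This paper answers the question at the prime 2. The answer is governed by the Adams--Novikov $E_2$-term with $\alpha_1$ inverted, which was conjectured by Guillou and Isaksen, \cite{GI}, and computed by Andrews and Miller, \cite{AM}.

\section{Introduction}

Unless we say otherwise, spaces and spectra are 2-local and of finite type, spectra are bounded below, and (co)homology has $\F$ coefficients. We write $\os{X}{k}=\Omega^\infty\Sigma^kX$. A space or spectrum is \emph{torsion-free} if its $\Zp$-\emph{homology} has no torsion. A \emph{torsion-free infinite loop space} is always taken to be connected. A \emph{Wilson space} is a connected torsion-free H-space whose homotopy groups are also torsion-free. Let $C\eta=S^0\cup_\eta e^2$.

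We begin with the 2-primary counterpart of Slack's theorem.

\begin{thm}\label{torsion}
Let $X$ be a 0-connected spectrum such that $W=\os X0$ is torsion-free. Then $\pi_*(X\wedge C\eta)$ is torsion-free. Consequently
\[
\Tors\pi_{n+1}(W)=\eta\cdot\pi_n(W),
\]
and this group is killed by 2.
\end{thm}

Together with \cite{Slack}, this gives a statement that needs no localization.

\begin{cor}
If a connected infinite loop space has finitely generated free integral homology groups, then every nonzero torsion element of its homotopy groups has order 2.
\end{cor}

Call $E$ a \emph{Wood spectrum} if $E\wedge C\eta$ is a wedge of suspensions of $BP$. This is a special case of the Wood-type spectra studied by Carrick, \cite{Car}. By an observation of Baker, \cite[Section 4]{W3}, $BoP$ is a Wood spectrum.

\begin{thm}\label{split}
\
\begin{enumerate}
\item If $E$ is a 1-connected Wood spectrum, then $\os E0$ is torsion-free.
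\item If $W$ is a simply connected torsion-free infinite loop space, there are a 1-connected Wood spectrum $E$ and a Wilson space $Y$ with $\os E0\simeq W\times Y$.
\item Every torsion-free infinite loop space splits as $W\simeq W^\circ\times Y$, where $Y$ is a Wilson space and no non-contractible Wilson space is a retract of $W^\circ$. Both factors are unique up to homotopy equivalence.
\end{enumerate}
\end{thm}

These are splittings of spaces. We call $W^\circ$ the \emph{core} of $W$. To classify the cores, let
\[
\Gamma=\F[a,b,c]/(c^2),\qquad |a|=1,\quad |b|=4,\quad |c|=6,\qquad db=a^2,\quad da=dc=0.
\]
The differential has degree $-2$, and so will the differentials of our $\Z$-graded $\Gamma$-modules. We have $H_*(\Gamma)=\F[a,\mu,c]/(a^2,c^2)$, where $\mu=b^2$. A differential graded $\Gamma$-module $M$ is \emph{admissible} if $H_n(M)$ is finite for all $n$ and zero for $n<2$. Our main theorem is the following.

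\begin{thm}\label{main}
To each torsion-free infinite loop space $W$ there is associated an admissible $\Gamma$-module $M(W)$. Up to quasi-isomorphism it depends only on the homotopy type of the space $W$, and it has these properties.
\begin{enumerate}
\item $H_n(M(W))\cong\Tors\pi_{n+1}(W)$, with $a$ acting as $\eta$.
\item Every admissible module is quasi-isomorphic to some $M(W)$.
\item $M(W)$ and $M(W')$ are quasi-isomorphic if and only if $W$ and $W'$ have homotopy equivalent cores.
\item $W\simeq W'$ if and only if $M(W)$ and $M(W')$ are quasi-isomorphic and $\pi_n(W)$ and $\pi_n(W')$ have the same rank for all $n$.
\end{enumerate}
\end{thm}

Using modules on which $d$, $a$, $b$ and $c$ are all zero, we see that theorem \ref{torsion} is sharp.

\begin{cor}\label{any}
A graded group is the torsion subgroup of $\pi_*(W)$ for some torsion-free infinite loop space $W$ if and only if it is a finite elementary abelian 2-group in each degree and is zero in degrees less than 3.
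\end{cor}

\begin{remark}
The Wilson spaces correspond to the zero module. We will see that $\os{BoP}{k}$ corresponds to $\Gamma/(c)$, shifted up by $k$. So the torsion pattern of $bo$, on which Slack's conjecture was modeled, comes from just one module.
\end{remark}

Section \ref{prelim} collects some standard facts. In section \ref{wood} we construct a spectrum $R$ with $R\wedge C\eta\simeq BP$ and deduce theorem \ref{split}(1) from Wilson's theorem on $BoP$. Section \ref{loop} contains the key computation, which says when a torsion-free infinite loop space can be looped without creating torsion. Theorem \ref{torsion} is proved in section \ref{homotopy}, and the rest of theorem \ref{split} in section \ref{secsplit}. The algebra $\Gamma$ appears in section \ref{gamma}, and theorem \ref{main} is proved in section \ref{secmain}. The last section returns to $BoP$.

\section{Rationally split cofibrations}\label{prelim}

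A map of spectra is \emph{rationally trivial} if it is zero on rational homotopy. A cofibration $F\to E\to X$ is \emph{rationally split} if $X\to\Sigma F$ is rationally trivial. In that case, if $F$ and $X$ have torsion-free homotopy, then the sequence is short exact on homotopy and $E$ has torsion-free homotopy too. The same goes for homology.

We give a torsion-free spectrum $A$ a cell structure with one cell for each generator of homology. Its skeleta $A_m$ are finite and torsion-free, and the attaching maps are rationally trivial. Let $\sA$ be the Steenrod algebra and let $\sP=H^*(BP)$ be its quotient by the two-sided ideal generated by $Sq^1$.

\begin{lemma}\label{obs}
Let $A$ be a torsion-free spectrum and let $F$ have torsion-free homotopy.
\begin{enumerate}
\item A rationally trivial map $A\to F$ is null.
\item If $A'\to A''\to A$ is rationally split, every map $A'\to F$ extends over $A''$.
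\item If $A$ also has torsion-free homotopy, it is a wedge of suspensions of $BP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for $F^*(A_m)$ has a torsion-free $E_2$-term, so it collapses. The groups $F^*(A_m)$ are therefore torsion-free and form a tower of surjections. This gives (1), and (2) follows. For (3), apply (2) to see that $A$ is a retract of $BP\wedge A$. So $H^*(A)$ is projective over $\sP$, hence free. A basis lifts to a map from $A$ to a wedge of suspensions of $BP$, and this map is an equivalence.
\end{proof}

\begin{lemma}\label{serre}
Let $F\to E\to X$ be a rationally split cofibration of 0-connected spectra, with $\os X0$ torsion-free. If $H_q(\os F0;\Zp)$ is torsion-free for $q\le r$, then so is $H_q(\os E0;\Zp)$. If $\os F0$ is torsion-free, then $H_*(\os F0;\Zp)\to H_*(\os E0;\Zp)$ is split injective.
\end{lemma}

\begin{proof}
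The Serre spectral sequence collapses rationally, and its rows $q\le r$ are torsion-free at $E^2$. So no differential hits these rows, and they are torsion-free at $E^\infty$.
\end{proof}

Write $X^{C\eta}=F(C\eta,X)\simeq\Sigma^{-2}X\wedge C\eta$. There is a rationally split cofibration
\[
\Sigma^{-2}X\lra X^{C\eta}\overset{q}{\lra}X
\]
with connecting map $\eta$. A map to $X$ lifts through $q$ exactly when it is killed by $\eta$. We say $X$ is \emph{$\eta$-flat} if $X^{C\eta}$ has torsion-free homotopy.

\begin{lemma}\label{flat}
\
\begin{enumerate}
\item A spectrum with torsion-free homotopy is $\eta$-flat. If the ends of a rationally split cofibration are $\eta$-flat, so is the middle.
\item If $X$ is $\eta$-flat and $A$ is torsion-free, every rationally trivial map $\Sigma A\to X$ is $\eta$ times a map $A\to X$. In particular
\[
\Tors\pi_{n+1}(X)=\eta\,\pi_n(X)\cong\pi_n(X)/\ker\eta.
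\]
\item A spectrum is a Wood spectrum if and only if it is torsion-free and $\eta$-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the first paragraph of this section. In (2), the composite to $X\wedge C\eta$ is null by lemma \ref{obs}(1). Part (3) follows from lemma \ref{obs}(3).
\end{proof}

We use the following results of Wilson. For the statement about self-maps see also \cite{BJW}.

\begin{thm}[\cite{W1,W2,W3}]\label{wilson}
\
\begin{enumerate}
\item The components of all the $\os{BP}k$ are torsion-free.
\item For each $k\ge1$ there is a $(k-1)$-connected Wilson space $Y_k$ with $\pi_k(Y_k)=\Zp$, of the form $\os{BP\langle j\rangle}{k}$, such that any self-map inducing an isomorphism on $\pi_k$ is an equivalence. Every Wilson space is a product of spaces $Y_k$.
\item $\os{BoP}k$ is torsion-free for $k\ge2$.
\end{enumerate}
\end{thm}

By (2) and induction on degree, a Wilson space is determined by the ranks of its homotopy groups. The space $Y_1$ is the circle. A connected torsion-free H-space has $\pi_1$ free over $\Zp$, so it is the product of its universal cover with some circles. In particular the universal cover is torsion-free.

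\section{Wood spectra}\label{wood}

The next construction is modeled on Priddy's cellular construction of $BP$, \cite{Pri}, with copies of $C\eta$ in place of cells.

\begin{prop}\label{R}
There is a spectrum $R$ with $R\wedge C\eta\simeq BP$ such that, for any $\eta$-flat $X$, every map $S^n\to X$ extends from the bottom cell to $\Sigma^nR$.
\end{prop}

\begin{proof}
We construct finite spectra $R_m$, $m\ge0$, with $[\Sigma^iC\eta,R_m]$ torsion-free for $i<m$. We can take $R_0=S^0$. Let $V$ be a finite wedge of copies of $\Sigma^mC\eta$, mapped to $R_m$ by generators of $\Tors[\Sigma^mC\eta,R_m]$. The cofiber is $R_{m+1}$, and $R_m\to R_{m+1}\to\Sigma V$ is rationally split. The group $[\Sigma^jC\eta,C\eta]$ is $\Zp$ for $j=-2$ and zero for all other $j<0$. So for $i\le m$, the group $[\Sigma^iC\eta,R_{m+1}]$ is an extension of a torsion-free group by $[\Sigma^iC\eta,R_m]/\Tors$, and is torsion-free.

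The colimit $R'$ is of finite type, torsion-free and $\eta$-flat. So it is a Wood spectrum, and it has a single cell in dimensions $\le 0$. It has the extension property by lemma \ref{flat}'s hypothesis on $X$: each obstruction is a torsion element of a torsion-free group $[\Sigma^iC\eta,X]$. The homology of $H^*(R')$ with respect to the differential $Sq^2$ is $\F$ in degree 0, because that of $H^*(C\eta)$ is zero.

Split suspensions of $BP$ off $R'$, in order of increasing degree, for as long as possible. By finite type this gives $R'\simeq R\vee B'$, where $B'$ is a wedge of suspensions of $BP$ and $R$ has no such summand. Then $R$ is a Wood spectrum with the same $Sq^2$-homology as $R'$. In particular it carries the bottom cell, and so it inherits the extension property.

Put $B=R\wedge C\eta$. Splicing the sequences $0\to\Sigma^2H^*(R)\to H^*(B)\to H^*(R)\to0$ gives a free $\sP$-resolution of $H^*(R)$, whose differential is induced by $B\to\Sigma^2R\to\Sigma^2B$. If the resolution were not minimal, some component $\Sigma^jBP\to\Sigma^jBP$ of this map would be an equivalence, and $R$ would have a $BP$ summand. Hence for every $s\ge0$ the number of copies of $\Sigma^jBP$ in $B$ is
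\[
\dim\Ext_{\sP}^{s,2s+j}(H^*(R),\F).
\]
For $s$ large this is the dimension of the $Sq^2$-homology of $H^*(R)$ in degree $j$. (This is the doubled form of Adams's vanishing theorem; see \cite[Section 4]{AM}.) So $B\simeq BP$.
\end{proof}

\begin{proof}[Proof of theorem \ref{split}(1)]
Let $E$ be a $(k-1)$-connected Wood spectrum, $k\ge2$. The zeroth space of $E\wedge BoP$ is torsion-free, by induction over the skeleta of $E$, using lemma \ref{serre} and theorem \ref{wilson}(3).

The spectrum $BoP/S^0$ is torsion-free and 3-connected, \cite{Peng}. So $E'=E\wedge(BoP/S^0)$ is a $(k+3)$-connected Wood spectrum. Let $G$ be the pullback of $E\wedge BoP\to E'$ along $q\colon (E')^{C\eta}\to E'$. We get two rationally split cofibrations
\[
E\lra G\lra (E')^{C\eta},\qquad\qquad \Sigma^{-2}E'\lra G\lra E\wedge BoP.
\]
The map $E'\to\Sigma E$ is a multiple of $\eta$ by lemma \ref{flat}(2), and $\eta q=0$. So the first cofibration splits, and $\os E0$ is a retract of $\os G0$.

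Now fix $r$. We show by downward induction on $k$ that the $\Zp$-homology of $\os E0$ is torsion-free through degree $r$. This is clear for $k>r$. Since $\Sigma^{-2}E'$ is a $(k+1)$-connected Wood spectrum, the inductive step is lemma \ref{serre} applied to the second cofibration.
\end{proof}

\section{$H^*(W)$ and $H^*(\Omega W)$}\label{loop}

This section is devoted to the following theorem.

\begin{thm}\label{key}
Let $W$ be a simply connected torsion-free infinite loop space. Suppose $u^2\ne0$ for all nonzero $u\in H^2(W)$. Then $H^*(W)$ is the tensor product of a polynomial algebra on even degree generators with an exterior algebra on odd degree generators, and $\Omega W$ is torsion-free.
\end{thm}

\begin{remark}
The hypothesis on $H^2$ is needed, as $\Omega(Sp/U)=U/O$ shows. The idea of playing Dyer--Lashof operations against unstable relations in cohomology goes back to the work of Slack and of Kuhn, Slack and Williams, \cite{Slack,KSW}.
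\end{remark}

We need a lemma about the Singer construction, for which see \cite{LZ}. Let $N$ be an unstable $\sA$-module and let $H^*(\RP^\infty)=\F[t]$. For $w\in N$ put
\[
\St(w)=\sum_i t^{|w|-i}Sq^iw\ \in\ \F[t]\otimes N.
\]
The $\F[t]$-span $\sR N$ of these elements is an $\sA$-submodule. It is free over $\F[t]$ on the $\St(w)$, as $w$ runs through a basis. Let $\Phi N$ be the double of $N$, so that $|\Phi w|=2|w|$, $Sq^{2i}\Phi w=\Phi Sq^iw$, and odd operations are zero. Reduction mod $t$ is an $\sA$-linear map $\sR N\to\Phi N$ taking $\St(w)$ to $\Phi w$.

\begin{lemma}\label{singer}
If $\sR N\to\Phi N$ has an $\sA$-linear section, then $N$ is concentrated in degree 0.
\end{lemma}

\begin{proof}
A section has the form $s(\Phi w)=\St(w)+\sum_{j>0}t^{2j}\St(w_j)$. A direct calculation gives $Sq^1\St(w)=|w|\,t\St(w)$. Since $Sq^1s(\Phi w)=0$, every nonzero $w$ has even degree. So $N=\Phi N'$ for an unstable module $N'$. The identification $\F[t^2]\otimes N=\Phi(\F[t]\otimes N')$ carries the even degree part of $\sR N$ onto $\Phi\sR N'$. Thus $s$ is the double of a section for $N'$. Repeating the argument, all degrees in $N$ are divisible by every power of 2.
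\end{proof}

\begin{proof}[Proof of theorem \ref{key}]
Write $H=H^*(W)$. As $Sq^1=0$ on $H$, all $Sq^{2i+1}$ are zero. By the Nishida relation $Sq^1_*Q^{2s}=Q^{2s-1}$, all odd Dyer--Lashof operations are zero as well. (Our reference for these operations is \cite{CLM}.) In particular odd degree classes square to zero, in both homology and cohomology.

In odd degrees, primitives and indecomposables agree in both $H$ and $H_*(W)$, \cite{MM}. So the odd primitives $U\subset H$ and $U_*\subset H_*(W)$ are dual to each other. They generate exterior Hopf subalgebras, and the composite $\Lambda(U)\to H\to\Lambda(U_*)^*$ is an isomorphism. Hence $H\cong\Lambda(U)\otimes\bar H$ as Hopf algebras, where $\bar H$ is the quotient of $H$ by the ideal generated by the odd classes. This quotient is an evenly graded unstable algebra, and its primitives are the even primitives of $H$.

Suppose $\bar H$ is not polynomial. By Borel's theorem it has a nonzero element $u$ with $u^2=0$. Take one of least degree $n$. Then $n$ is even and $n\ge4$. The reduced coproduct of $u$ has square zero, so it is zero by minimality. We may therefore regard $u$ as a primitive of $H$ with $u^2=0$. Let $N=\sA u$. It consists of even primitives with square zero, and it embeds in $\bar H$. We reach a contradiction in four steps.

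\smallskip
\emph{Step 1: $u$ vanishes on Dyer--Lashof operations.} For $s$ even, $0<s<n$, define $w\in H^{n-s}$ by $\langle w,x\rangle=\langle u,Q^sx\rangle$. The Cartan formula shows that $w$ is primitive. The formula for the coproduct of $Q^{2s}y$, together with cocommutativity, gives $\langle w^2,y\rangle=\langle u^2,Q^{2s}y\rangle=0$. So $w=0$ by minimality.

Let $DW=S^\infty\times_{\Z/2}(W\times W)$, with structure map $\theta\colon DW\to W$ and diagonal $\Delta\colon\RP^\infty\times W\to DW$. Let $\rho\colon\Sigma^\infty_+DW\to\Sigma^\infty_+W$ be the transfer to $W\times W$ followed by the first projection. Then
\[
\theta^*u=\rho^*u.
\]
Indeed, the two sides agree on the classes $e_0\otimes x\otimes y$ because $u$ is primitive, and both vanish on the classes $e_i\otimes x\otimes x$. By naturality of the transfer, $\rho\Delta=tr\wedge W_+$, where $tr\colon\Sigma^\infty_+\RP^\infty\to S^0$. This is zero in cohomology. So the map of spaces
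\[
\lambda=\theta\Delta\colon\RP^\infty\times W\lra W
\]
has $\lambda^*u=0$, and hence $\lambda^*N=0$.

\smallskip
\emph{Step 2: a functional cup square.} For $w\in N$, choose a lift $\tilde w$ to the cohomology of the mapping cone of $\lambda$. Then $\tilde w^2=\delta y$ for some $y\in H^{2|w|-1}(\RP^\infty\times W)$. Classes in the image of $\delta$ square to zero, so $y$ is well defined modulo the image of $\lambda^*$.

Project to $\F[t]\otimes\bar H$. The image of $\lambda^*$ lands in the kernel of $Sq^1$, which is the even part $\F[t^2]\otimes\bar H$. So the image of $y$ is well defined. Write it as $t\,\omega(w)$, where
\[
\omega(w)\in\F[t^2]\otimes\bar H,\qquad|\omega(w)|=2|w|-2.
\]
The function $\omega$ is additive. Since $Sq^{2i}(\tilde w^2)=(Sq^i\tilde w)^2$, we have
\begin{equation}\label{linear}
Sq^{2i}\omega(w)=\omega(Sq^iw),\qquad Sq^{2i+1}\omega(w)=0.
\end{equation}
In particular $\omega(u)^2=\omega(Sq^{n-1}u)=0$.

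\smallskip
\emph{Step 3: $\omega(u)=t^{-2}\St(u)$.} Let $G$ be the fiber of $Sq^n\colon\Sigma^nH\F\to\Sigma^{2n}H\F$, and fix a lift $\hat u\colon\Sigma_+^\infty W\to G$ of $u$. For any space $K$ the map $H^{2n-1}(K)\to[\Sigma^\infty_+K,G]$ is injective, by instability. So if $f\colon\Sigma^\infty_+K\to\Sigma^\infty_+W$ is a stable map with $f^*u=0$, then $\hat uf$ comes from a unique class $\langle f\rangle\in H^{2n-1}(K)$. This class is additive in $f$ and natural in $K$. In the cohomology of the cone of $f$ it satisfies $\delta\langle f\rangle=Sq^n\tilde u$. Therefore $\langle\lambda\rangle$ projects to $t\,\omega(u)$, and
\[
\langle\lambda\rangle=\langle tr\wedge W_+\rangle+\Delta^*\langle\theta-\rho\rangle.
\]

The cone of $tr$ is $\Sigma\RP_{-1}^\infty$, whose bottom class $\iota$ has $Sq^{i+1}\iota=\delta t^i$ for all $i\ge0$. Expanding $Sq^n(\iota\otimes u)$ and using $u^2=0$, we find $\langle tr\wedge W_+\rangle=t^{-1}\St(u)$. The image of $\Delta^*$ is spanned by the classes $t^i\St(w)$, $i\ge0$, by Steenrod's construction of the squares. So
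\[
t\,\omega(u)=t^{-1}\St(u)+\sum_{j=1}^nt^{2j-1}\St(w_j),\qquad w_j\in\bar H^{n-j}.
\]
Squaring gives $\sum t^{4j-2}\St(w_j^2)=0$. Thus each $w_j^2$ is zero, and each $w_j$ is zero by minimality of $n$.

\smallskip
\emph{Step 4.} Each $w\in N$ has $Sq^{|w|}w=Sq^{|w|-1}w=0$. So $N'=\Sigma^{-2}N$ is unstable, and the operation $\St$ of $N'$ is $t^{-2}$ times that of $N$. By \eqref{linear}, $\omega$ is an $\sA$-linear map $\Phi N'\to\F[t]\otimes\Sigma^{-2}\bar H$. The module $\Phi N'$ is generated by $\Phi u$. By step 3, $\omega$ takes this generator to an element of $\sR N'$ lying over it. So $\omega$ is a section of $\sR N'\to\Phi N'$. But $N'$ is nonzero in degree $n-2>0$, contradicting lemma \ref{singer}.

\smallskip
So $\bar H$ is polynomial. Now $H$ and $H^*(W;\mathbb Q)$ have the same Poincar\'e series, and so they have the same number of generators in each degree. The $E_2$-term of the mod 2 Eilenberg--Moore spectral sequence for $\Omega W$ therefore has the Poincar\'e series of $H^*(\Omega W;\mathbb Q)$. The mod 2 Betti numbers of $\Omega W$ are then at most the rational ones, so $\Omega W$ is torsion-free.
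\end{proof}

\section{$\pi_*(W)$}\label{homotopy}

In this section we call a spectrum $X$ \emph{good} if the base component of $\os X0$ is torsion-free. Let $V(X)$ be the universal cover of that component. By theorem \ref{key}, if $X$ is good and squaring is injective on $H^2(V(X))$, then $\Sigma^{-1}X$ is good.

\begin{lemma}\label{desusp}
Let $Z$ be good. If $\eta\,\pi_2(Z)=0$, or if $Z\simeq X\wedge C\eta$ for some $X$, then $\Sigma^{-1}Z$ is good.
\end{lemma}

\begin{proof}
Let $V=V(Z)$, and suppose $u\in H^2(V)$ is nonzero with $u^2=0$. Choose $z\in\pi_2(V)$ on which $u$ is nonzero. Let $G$ be the fiber of $\iota^2\colon K(\Zp,2)\to K(\F,4)$. An integral lift of $u$ lifts further to a map $V\to G$. The image of $\eta z$ in $\pi_3(G)$ is nonzero, since otherwise there would be a map $\CP^2\to G$ pulling $\iota^2$ back nontrivially. This rules out the first case.

Consider the second case. The self-map $\eta\wedge1$ of $C\eta$ factors through the projection to the top cell, and is null when followed by that projection. So its square is null, and it extends to a map $C\eta\wedge\Sigma C\eta\to C\eta$. The extension is rationally trivial by parity. Smashing with $X$, we see that $\eta z$ extends to a rationally trivial map $\Sigma^3C\eta\to Z$. Its adjoint lifts to $f\colon\Sigma\CP^2\to V$. As $V$ is torsion-free, $f$ is zero on reduced $\Zp$-homology, and so also on reduced mod 2 cohomology.

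On the other hand, $Sq^2(\iota^2)=0$, so there is a class $\phi\in H^5(G)$ restricting to $Sq^2\iota_3$ on the fiber $K(\F,3)$ of $G\to K(\Zp,2)$. The composite $\Sigma\CP^2\to G$ lifts to this fiber and is nonzero on $\pi_3$. So $\phi$ pulls back to $Sq^2$ of the generator of $H^3(\Sigma\CP^2)$, which is not zero. This is a contradiction.
\end{proof}

\begin{prop}\label{special}
If $X$ is 1-connected and good, and $\eta\,\pi_2(X)=\eta\,\pi_3(X)=0$, then $X$ is $\eta$-flat.
\end{prop}

\begin{proof}
Two applications of lemma \ref{desusp} show that $\Sigma^{-2}X$ is good. Put $Z=X^{C\eta}$. Lemma \ref{serre}, applied to the 0-connected covers of $\Sigma^{-2}X\to Z\to X$, shows that $Z$ is good. By the second case of lemma \ref{desusp}, $\Sigma^{-j}Z$ is good for all $j\ge0$. So $\pi_{j+1}(Z)=\pi_1(\Sigma^{-j}Z)$ is torsion-free by the Hurewicz theorem. The only remaining group is $\pi_0(Z)=\pi_2(X)$, which is torsion-free for the same reason.
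\end{proof}

To remove the hypothesis on $\pi_2$ and $\pi_3$, we embed our space in a Wilson space by an infinite loop map.

\begin{lemma}\label{hull}
Let $X$ be 1-connected and good. Every torsion element of $\pi_j(X)$ extends to a rationally trivial map $\Sigma^jR\to X$.
\end{lemma}

\begin{proof}
Let $W=\os X0$. Then $MU\wedge W_+$ is an $E_\infty$ ring spectrum. Let $J$ be the 0-connected cover of its spectrum of units. The adjunction between $\Sigma^\infty_+\Omega^\infty$ and $gl_1$, \cite{ABGHR}, gives a map $X\to J$. On zeroth spaces it is the Hurewicz map from $W$ to the component of 1 in $\Omega^\infty(MU\wedge W_+)$. Let $C$ be the cofiber of $X\to J$.

The spectrum $MU\wedge W_+$ is a wedge of suspensions of $BP$. So $\os J0$ is a Wilson space by theorem \ref{wilson}(1). It is simply connected, and so $C$ is 1-connected. Every mod 2 or rational cohomology class of $W$ factors through $MU\wedge W_+$, and hence extends over $\os J0$. So the Leray--Hirsch theorem applies to $W\to\os J0\to\os C0$ with either coefficients. It shows that the mod 2 and rational Poincar\'e series of $\os C0$ agree. Thus $C$ is good.

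The map $\pi_*(X)\to\pi_*(J)$ is rationally injective and has torsion-free target, so its kernel is the torsion. As $\pi_1(X)$ and $\pi_2(X)$ have no torsion, $\pi_i(J)\to\pi_i(C)$ is onto for $i=2,3$. So $\eta$ kills $\pi_2(C)$ and $\pi_3(C)$, and $C$ is $\eta$-flat by proposition \ref{special}. A torsion element of $\pi_j(X)$ lifts through the rationally trivial map $\Sigma^{-1}C\to X$. The lift extends over $\Sigma^jR$ by proposition \ref{R}.
\end{proof}

\begin{proof}[Proof of theorem \ref{torsion}]
The group $\pi_1(X)$ is torsion-free and the 1-connected cover of $X$ is good. By lemma \ref{flat}(1) we may assume that $X$ is 1-connected.

Take $z\in\pi_{j-1}(X)$, $j\ge3$. Extend $\eta z$ to a rationally trivial map $\Sigma^jR\to X$, and let $X_1$ be the cofiber. Then $X_1$ is 1-connected, and it is good by lemma \ref{serre} and theorem \ref{split}(1). We claim that if $X_1$ is $\eta$-flat then so is $X$. Consider
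\[
X\wedge C\eta\lra X_1\wedge C\eta\lra\Sigma^{j+1}BP.
\]
Since $\eta z$ is zero in $X\wedge C\eta$, the bottom cell of $\Sigma^{j+1}BP$ lifts to $X_1\wedge C\eta$. If $X_1$ is $\eta$-flat, this lift extends over $\Sigma^{j+1}BP$ by lemma \ref{obs}(2). A self-map of $BP$ of degree one on the bottom cell is an equivalence. So the cofibration splits, which proves the claim.

Passing from $X$ to $X_1$ divides $\pi_j$ by $\eta z$ and leaves the lower homotopy groups alone. After finitely many such steps with $j=3$, followed by finitely many with $j=4$, proposition \ref{special} applies. So $X$ is $\eta$-flat. The rest is lemma \ref{flat}(2).
\end{proof}

\section{Proof of the splitting}\label{secsplit}

The model for the next argument is the fibration $F\to BoP\to bo$ and its unstable splitting, \cite{Peng,W3}.

\begin{proof}[Proof of theorem \ref{split}(2)]
Write $W=\os X0$ with $X$ 1-connected. We build $E\to X$ by skeleta, starting with $E_1=*$. Given $E_m\to X$, attach $(m+1)$-cells along generators of the torsion in the kernel of $\pi_m(E_m)\to\pi_m(X)$, and extend the map. Then wedge on $(m+1)$-spheres that map to generators of $\pi_{m+1}(X)$.

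All attaching maps are rationally trivial, so $E$ is torsion-free. The map $\pi_*(E)\to\pi_*(X)$ is onto with torsion-free kernel. So the fiber $F$ is 1-connected with torsion-free homotopy, and $F\to E\to X$ is rationally split. By theorem \ref{torsion} and lemma \ref{flat}, $E$ is a Wood spectrum.

The composite $\Sigma^\infty W\to X\to\Sigma F$ is null by lemma \ref{obs}(1). So $\os E0\to W$ has a section, and $\os E0\simeq W\times\os F0$. By part (1), $\os F0$ is torsion-free, and so it is a Wilson space.
\end{proof}

Call a map a \emph{torsion equivalence} if it induces isomorphisms on the torsion subgroups of all homotopy groups.

\begin{lemma}\label{core}
Let $V$ be a retract of a torsion-free infinite loop space, and suppose no $Y_k$ is a retract of $V$. Then every torsion equivalence $f\colon V\to V$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $V$ be a retract of $\os X0$, with $X$ 0-connected. Then $V$ is an H-space, and it is simply connected because $Y_1$ is not a retract. Suppose $k$ is least such that $f$ is not an isomorphism on $\pi_k$. This group is finitely generated, so $f$ is not onto there. Replacing $f$ by an iterate, we may assume it is the identity on the finite group $\Tors\pi_{k+1}(V)$.

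By the relative Hurewicz theorem, $f$ has the same cokernel on $\pi_k$ and on $H_k(-;\Zp)$. Take $y\in\pi_k(V)$ that is nonzero in this cokernel mod 2, and put $x=y-f_*y$. Then $\eta x=0$, and some class in $H^k(V;\Zp)$ takes the value 1 on $x$.

By lemma \ref{obs}(1) this class lifts through $BP\langle j\rangle\to H\Zp$ to give a map $V\to Y_k$. Since $\eta x=0$, the class $x$ lifts to $X^{C\eta}$, which has torsion-free homotopy by theorem \ref{torsion}. By lemma \ref{obs}(2) the lift extends over $\Sigma^\infty Y_k$. So $x$ extends to a map $Y_k\to\os X0\to V$. The composite $Y_k\to V\to Y_k$ is an equivalence by theorem \ref{wilson}(2), contrary to assumption.
\end{proof}

\begin{proof}[Proof of theorem \ref{split}(3)]
If $Y_k$ is a retract of a connected H-space, that space is the product of $Y_k$ and the fiber of the retraction, and the fiber is again an H-space. Remove such factors from $W$ in order of increasing $k$. Each one lowers the rank of $\pi_k$, so there are finitely many for each $k$. Let $W^\circ$ be the homotopy limit of the successive fibers and let $Y$ be the product of the factors removed. The multiplication of $W$ gives $W^\circ\times Y\simeq W$, and no $Y_k$ is a retract of $W^\circ$.

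Given two such splittings, there are torsion equivalences in both directions between the two cores. These are homotopy equivalences by lemma \ref{core}. The two Wilson factors then have homotopy groups of the same ranks, so they are equivalent too.
\end{proof}

\section{The algebra $\Gamma$}\label{gamma}

Let $D(\Gamma)$ be the derived category of differential graded $\Gamma$-modules. Since differentials have degree $-2$, its suspension raises degrees by 2. We write $M[k]$ for $M$ with degrees raised by $k$. In this section we prove the stable form of the classification.

\begin{thm}\label{stable}
There is a functor $M$ from the homotopy category of Wood spectra to $D(\Gamma)$ with the following properties.
\begin{enumerate}
\item It induces isomorphisms $[E,E']/\ker\eta\cong[M(E),M(E')]$.
\item There is a natural isomorphism $H_n(M(E))\cong\Tors\pi_{n+1}(E)$, with $a$ acting as $\eta$.
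\item A module is admissible if and only if it is quasi-isomorphic to $M(E)$ for a 1-connected Wood spectrum $E$.
\end{enumerate}
\end{thm}

We work in Pstr\c{a}gowski's stable symmetric monoidal $\infty$-category of $MU$-based synthetic spectra, localized at 2. Here is what we need from \cite[Sections 4 and 6]{Pst}.

\begin{itemize}
\item[(S1)] There is a fully faithful additive functor $\nu$ from spectra to synthetic spectra, preserving filtered colimits, with $\nu A\otimes\nu X\simeq\nu(A\wedge X)$ for torsion-free $A$. The object $L=\nu S^1$ is invertible, and its powers $L^n=\nu S^n$ are compact generators.
\item[(S2)] $\nu$ preserves cofibrations that are short exact on $MU_*$. These include the rationally split cofibrations of torsion-free spectra.
\item[(S3)] If $B$ is a wedge of suspensions of $BP$, then $[L^n,\Sigma^s\nu B]=0$ for $s>0$.
\item[(S4)] There is a map $\tau\colon\Sigma L^{-1}\to L^0$ whose cofiber $C\tau$ is a commutative algebra, and $[L^t,\Sigma^sC\tau]\cong\Ext^{s,t}_{BP_*BP}(BP_*,BP_*)$ as rings.
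\end{itemize}

We also need the theorem of Andrews and Miller, \cite{AM}:
\begin{equation}\label{am}
\alpha_1^{-1}\Ext^{*,*}_{BP_*BP}(BP_*,BP_*)=\F[\alpha_1^{\pm1},\alpha_3,\alpha_4]/(\alpha_4^2),
\end{equation}
where $\alpha_i$ denotes a generator of $\Ext^{1,2i}$.

Let $h\colon L^2\to\Sigma L^0$ be the connecting map of $L^0\to\nu C\eta\to L^2$. Modulo $\tau$ it is $\alpha_1$. Let $\sC$ be the smashing localization of synthetic spectra obtained by inverting $h$, with unit $\one$. We keep the names $L$ and $C\tau$ for their images in $\sC$, and put $\Theta X=(\nu X)[h^{-1}]$. In $\sC$ we have $L^2\simeq\Sigma\one$, so $\one$ and $L$ are compact generators. For an object $N$ of $\sC$ write $\pi_nN=[L^n,N]$.

We have $\Theta C\eta=0$, and so $\Theta BP=\Theta R\otimes\Theta C\eta=0$. The construction of $R$ and (S2) then give $\one\simeq\Theta R'\simeq\Theta R$.

\begin{lemma}\label{maps}
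If $A$ is torsion-free and $E$ is a Wood spectrum, then $[\Theta A,\Theta E]\cong[A,E]/\ker\eta$. In particular $\pi_n\Theta E\cong\pi_n(E)/\ker\eta$.
\end{lemma}

\begin{proof}
Let $B$ be a wedge of suspensions of $BP$. The mapping spectrum $\map(\nu A,\nu B)$ is connective. For finite $A$ this follows from (S2) and (S3). In general, take the limit over skeleta and note that the groups $[A_m,B]$ form a tower of surjections.

The object $\Theta E$ is the colimit of the objects $E(s)=\Sigma^s\nu\Sigma^{-2s}E$, and there are cofibrations
\[
\Sigma^s\nu(\Sigma^{-2s}E^{C\eta})\lra E(s)\lra E(s+1).
\]
Maps from $\nu A$ to the left hand term form an $s$-connective spectrum. So for all $s\ge1$ the group $[\nu A,E(s)]$ is the cokernel of $[A,E^{C\eta}]\to[A,E]$, which is $[A,E]/\ker\eta$. For finite $A$, compactness shows that the fiber of $\map(\nu A,E(s))\to\map(\nu A,\Theta E)$ is $s$-connective. For general $A$ the fiber is a sequential limit of such spectra, so it is $(s-1)$-connective. Taking $s=2$ finishes the proof.
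\end{proof}

Let $a\in\pi_1\one$ be the class of $\tau$. By \eqref{am},
\[
\pi_*C\tau=\F[b,c]/(c^2),\qquad b=\alpha_3/\alpha_1\in\pi_4,\quad c=\alpha_4/\alpha_1\in\pi_6.
\]
The even degree part of the next lemma is the synthetic form of the computation of the $\eta$-inverted motivic sphere in \cite{AM}.

\begin{lemma}\label{unit}
$\pi_*\one=\F[a,\mu,c]/(a^2,c^2)$, where $\mu$ and $c$ map to $b^2$ and $c$ in $\pi_*C\tau$.
\end{lemma}

\begin{proof}
By lemma \ref{maps}, $\pi_n\one\cong\eta\,\pi_n(R)$. This is an $\F$-vector space, and it is zero for $n<0$. From $R\wedge C\eta\simeq BP$ we see that $R$ has no cells in dimensions 1, 2 or 3. So $\eta\,\pi_2(R)$ is generated by $\eta^3$. This is four times a torsion class, so it is zero by lemma \ref{flat}(2). Thus $\pi_2\one=0$ and $a^2=0$.

Consider the exact sequence
\[
\pi_{n-1}\one\overset a\lra\pi_n\one\lra\pi_nC\tau\lra\pi_{n-3}\one\overset a\lra\pi_{n-2}\one.
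\]
As $\pi_*C\tau$ is even, $a\colon\pi_{2m}\one\to\pi_{2m+1}\one$ is an isomorphism. So $a$ is zero on the odd groups, and we get short exact sequences
\[
0\lra\pi_{2m}\one\lra\pi_{2m}C\tau\lra\pi_{2m-4}\one\lra0.
\]
The even part of $\pi_*\one$ is therefore a subring of $\F[b,c]/(c^2)$ with Poincar\'e series $(1+x^6)/(1-x^8)$. The larger ring has dimension at most one in each degree, so the subring is $\F[b^2,c]/(c^2)$.
\end{proof}

\begin{prop}\label{model}
The homotopy category of $\sC$ is equivalent to $D(\Gamma)$. The equivalence takes $\pi_*$ to $H_*$, compatibly with the actions of $a$, $\mu$ and $c$.
\end{prop}

\begin{proof}
Let $\sE$ be the spectral category with objects $0,1$ and $\sE(i,j)=\map(L^i,L^j)$, so that $\pi_m\sE(i,j)=\pi_{2m+i-j}\one$. By Morita theory, \cite{SS}, $\sC$ is the category of $\sE$-modules. In the same way, an algebra $G$ with a differential of degree $-2$ defines an ordinary differential graded category $\tilde G$, with objects $0,1$ and $\tilde G(i,j)_m=G_{2m+i-j}$. A $\tilde G$-module is just a $G$-module separated into its even and odd parts. So it is enough to show that $\sE\simeq\tilde\Gamma$ as spectral categories.

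The category $\sE$ is linear over the $E_\infty$ ring $\Lambda=\map(\one,\one)$. Since $2=0$ in $\pi_0\Lambda$, the Hopkins--Mahowald theorem (see \cite[Section 4]{MNN}) gives an $E_2$ map $H\F\to\Lambda$. So we may represent $\sE$ by a differential graded category over $\F$.

Let $G=\F[a,b]\subset\Gamma$. Let $T$ be the free associative algebra on $a$, $b$ and a generator $e$ of degree 7, with $db=a^2$ and $de=ab+ba$. This is the cobar complex for $\F[x]/(x^4)$, so
\[
H_*(T)=\F[a,\mu]/(a^2),\qquad\mu=[ae+b^2+ea].
\]
Sending $e$ to zero is therefore a quasi-isomorphism $T\to G$. The category $\tilde T$ is free on two copies of each of $a$, $b$ and $e$. Send the copies of $a$ to cycles of $\sE$ representing $a$. Since $\pi_2\one=\pi_5\one=0$, we can choose images for the copies of $b$ and then for those of $e$. This defines a functor $\tilde T\to\sE$.

We claim that it takes $\mu$ to $\mu$ at both objects. Extension of scalars gives an exact functor $\Psi\colon D(G)\simeq D(T)\to\sC$. It takes $G$ to $\one$, and it takes the cone $K=G/(a)=\F[b]$ of $a$ to $C\tau$. Let $i\colon G\to K$ be the projection and let $\beta\colon K[4]\to K$ be multiplication by $b$. Because $db=a^2$, the composite of $\beta i$ with the connecting map $K\to G[3]$ is $a$. So $\Psi(\beta i)$ is nonzero, and it must be $b\in\pi_4C\tau$. A map $L^4\otimes C\tau\to C\tau$ is determined by its restriction to $L^4$, since $\pi_7C\tau=0$. Hence $\Psi(\beta)$ is multiplication by $b$. Now $i\mu=\beta^2i$, so $\Psi(\mu)$ maps to $b^2\ne0$. This proves the claim at the object 0. It follows at the object 1 because $\mu$ commutes with $a$ and $a\mu\ne0$ in $\pi_*\one$.

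It remains to bring in $c$. By lemma \ref{unit}, $\pi_m\Lambda=\pi_{2m}\one$ is zero for $m\equiv2$ mod 4. So the map $S^4\to BGL_1\Lambda$ given by $c\in\pi_3\Lambda$ extends over $\mathbb HP^\infty$. Looping, we get a map of $E_1$ rings $\Sigma^\infty_+Sp(1)\to\Lambda$ that hits $c$. Since $\sE$ is $\Lambda$-linear, we obtain a functor of spectral categories
\[
\Sigma^\infty_+Sp(1)\wedge\tilde T\lra\Lambda\wedge\sE\lra\sE.
\]
It is an equivalence, by the claim and lemma \ref{unit}. Its source is the differential graded category $C_*(Sp(1);\F)\otimes\tilde T$. The algebra $C_*(Sp(1);\F)$ is formal, because a $k$-fold higher product of its generator would lie in degree $4k-2$, where there is no homology. So the source is equivalent to $\F[c]/(c^2)\otimes\tilde G=\tilde\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{stable}]
Let $M(E)$ be the module corresponding to $\Theta E$. Parts (1) and (2) follow from lemmas \ref{maps} and \ref{flat}(2). The class $a$ acts as $\eta$ because both generate $\pi_1\one=\pi_1(R)/\ker\eta$. By (2), $M(E)$ is admissible when $E$ is 1-connected.

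For the converse, let $N\in\sC$ have $\pi_nN$ finite for all $n$ and zero for $n<2$. We construct 1-connected Wood spectra $E_m$, $m\ge2$, and compatible maps $\Theta E_m\to N$ whose cofibers $N_m$ have $\pi_nN_m=0$ for $n<m$. Start with $E_2=*$.

A basis of the finite group $\pi_mN_m$ gives a map $\bigoplus L^m\to N_m$, and so a map $\bigoplus L^{m-2}\to\Sigma^{-1}N_m\to\Theta E_m$. By lemma \ref{maps} this is $\Theta x$ for some $x\colon V\to E_m$, where $V=\bigvee\Sigma^{m-2}R$. Let $E_{m+1}$ be the pushout of $x$ and $V\to V\wedge C\eta$. There are rationally split cofibrations
\[
E_m\lra E_{m+1}\lra\Sigma^2V,\qquad\quad V\lra E_m\vee(V\wedge C\eta)\lra E_{m+1}.
\]
The first shows that $E_{m+1}$ is a 1-connected Wood spectrum. The second shows that $\Theta E_{m+1}$ is the cofiber of $\Theta x$. So the map to $N$ extends over $\Theta E_{m+1}$ in such a way that $N_{m+1}$ is the cofiber of $\bigoplus L^m\to N_m$. This has $\pi_n=0$ for $n\le m$, as required.

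The spectrum $\Sigma^2V$ is $(m-1)$-connected. So the colimit $E$ of the $E_m$ has finite type and is a Wood spectrum, and $\Theta E\simeq N$.
\end{proof}

\section{Proof of the classification}\label{secmain}

We still have to show that $M(E)$ depends only on the space $\os E0$. The reason is that $\os E1$ is the fiber of a map from $\os E0$ to a Wilson space, so that maps of spaces can be moved up the Omega spectrum. This is similar in spirit to the Bousfield--Kuhn functor, \cite{Kuhn}, with $\eta$ as the periodicity.

\begin{prop}\label{deloop}
Let $E$ and $E'$ be 1-connected Wood spectra, and let $f\colon\os E0\to\os{E'}0$ be any based map. There is a map of spectra $E\to E'$ that agrees with $f$ on the torsion in homotopy.
\end{prop}

\begin{proof}
Put $B=E\wedge C\eta$ and $B'=E'\wedge C\eta$. By theorem \ref{split}(1) and lemma \ref{serre}, the map $\os E0\to\os B0$ is a split injection on $\Zp$-homology, with torsion-free target. By lemma \ref{obs}(2), the composite $\os E0\to\os{E'}0\to\os{B'}0$ extends over $\os B0$. The fiber of $\os E0\to\os B0$ is $\eta\colon\os E1\to\os E0$, and likewise for $E'$. So we get a map of fibers $f_1\colon\os E1\to\os{E'}1$.

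Regard $f_*$ and $f_{1*}$ as homomorphisms $\pi_*(E)\to\pi_*(E')$. By construction $\eta f_{1*}(x)=f_*(\eta x)$. Like any map of spaces, $f_1$ also satisfies $f_{1*}(\eta x)=\eta f_{1*}(x)$. Every torsion element has the form $\eta x$, so $f_1$ agrees with $f$ on torsion. Repeating the construction, we get maps $f_k\colon\os Ek\to\os{E'}k$ for all $k$, and all of them agree with $f$ on torsion.

Let $A_m$ be the $m$-skeleton of $E$. For $k$ large, $\Sigma^kA_m$ is the suspension spectrum of a complex $K$ whose homotopy groups are stable through degree $k+m$. The composite $K\to\os Ek\to\os{E'}k$ is then adjoint to a map $A_m\to E'$ that agrees with $f$ on torsion in degrees less than $m$. This property depends only on the class of the map in $[A_m,E']/\ker\eta$, again because all torsion in those degrees is divisible by $\eta$. That group is finitely generated and killed by 2, so it is finite. An inverse limit of nonempty finite sets is nonempty. So we can choose such maps $g_m\colon A_m\to E'$ that are compatible modulo $\ker\eta$.

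The difference $g_{m+1}|_{A_m}-g_m$ lifts to $(E')^{C\eta}$, and the lift extends over $A_{m+1}$ by lemma \ref{obs}(2). Correcting $g_{m+1}$ by this extension, one $m$ at a time, makes the $g_m$ compatible up to homotopy. They then define the map we want.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply theorem \ref{split}(2) to the universal cover of $W$. This gives a 1-connected Wood spectrum $E$ such that $\os E0$ and $W$ have equivalent cores. Define $M(W)=M(E)$ for any such $E$.

Let $E$ and $E'$ be 1-connected Wood spectra. If $\os E0$ and $\os{E'}0$ have equivalent cores, there is a torsion equivalence between these spaces. By proposition \ref{deloop} there is a torsion equivalence $g\colon E\to E'$, and $M(g)$ is a quasi-isomorphism by theorem \ref{stable}(2). So $M(W)$ is well defined and depends only on the core.

Conversely, suppose $M(E)$ and $M(E')$ are quasi-isomorphic. By theorem \ref{stable}(1) and (2) there are torsion equivalences between $E$ and $E'$ in both directions. These give torsion equivalences in both directions between the cores, which are homotopy equivalences by lemma \ref{core}. This proves (3).

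Parts (1) and (2) follow from theorem \ref{stable} and theorem \ref{split}(1). Part (4) follows from (3), because the Wilson factor is determined by the ranks of its homotopy groups.
\end{proof}

\section{Discussion}

We first locate $BoP$ in the classification.

\begin{prop}
For $k\ge2$, $M(\os{BoP}k)$ is quasi-isomorphic to $(\Gamma/(c))[k]$.
\end{prop}

\begin{proof}
Write $M=M(\Sigma^kBoP)$. The map $BoP\to bo$ is a torsion equivalence, \cite{Peng}. So $H_{k+n}(M)$ is $\F$ for $n\ge0$ congruent to 0 or 1 mod 8, and is zero otherwise. The sphere maps onto the torsion of $\pi_*(bo)$, \cite{Adams}. Hence a map $R\to BoP$ extending the bottom cell is onto on torsion. So the map $\Gamma[k]\to M$ given by the bottom class is onto in homology.

The module $\Gamma/(c)$ has a free resolution with one generator in each degree $8j$, $j\ge 0$. The obstructions to extending our map over it lie in the groups $H_{k+8j-2}(M)$, which are zero. The extension is onto in homology, and it is a quasi-isomorphism by comparing dimensions.
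\end{proof}

This module has infinitely many nonzero homology groups. Corollary \ref{any} provides, for example, a torsion-free infinite loop space with a single $\Z/2$ in all of its homotopy. Such a space cannot be a product of Wilson spaces and spaces that carry the torsion of $bo$.

Our results classify homotopy types of spaces. They do not count the infinite loop structures on a given space. Nor do they say whether the core $W^\circ$ is itself always an infinite loop space. For $W=\os{BoP}k$ that question belongs with Wilson's conjecture on the spectra $BoP\langle n\rangle$, \cite{W3}, which we have neither used nor addressed.

\end{document}
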